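\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\EtAl}{\emph{et~al}}
\newcommand{\GeV}{{\text{~GeV}}}
\newcommand{\xb}{\bar x}
\newcommand{\seff}{s_{\rm eff}^2}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A mass-independent bound on extra quark-lepton generations from
  precision measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  At one loop each extra chiral generation raises
  $m_W^2\sin^2\theta_{\rm eff}$ by an amount that cannot be tuned away. In
  terms of the oblique parameter $S_W\simeq S+U$ we prove
  $S_W\ge0.100\,N_g$ for all spectra with new quarks above $250\GeV$, charged
  leptons above $100\GeV$ and neutral leptons above $45\GeV$, for any quark
  mixing and for Dirac or Majorana neutrinos. The optimal constant for heavy
  quarks is $0.1013$. Neither $T$ nor the Higgs signal strengths enter.
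  Present data then exclude two extra generations at $2.3\sigma$ and three at
  $3.6\sigma$, even with $50\GeV$ neutrinos, but they do not exclude one. A
  second Higgs doublet, a squark generation or a degenerate higgsino can each
  compensate less than half a generation.
\end{abstract}

\section{Introduction}

We ask how many extra chiral generations of quarks ($U,D$) and leptons ($N,E$)
precision measurements can tolerate when the new masses and mixings are left
free. Maltoni and collaborators~\cite{Maltoni} found that the limit on their
number $N_g$ depends strongly on the spectrum. With neutral leptons near
$50\GeV$, $N_g=2$ was allowed within $1.5\sigma$ and $N_g=3$ within
$2.5\sigma$, and a light higgsino weakened the limit on heavy generations.
Mass splittings~\cite{HPS,Kribs}, mixing with the known
quarks~\cite{Chanowitz} and Majorana masses~\cite{Majorana} provide further
freedom. The existing limits therefore refer to special spectra. Erler and
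Langacker~\cite{EL} obtained $3+N_g=2.86\pm0.20$ for degenerate families.
Novikov, Rozanov and Vysotsky~\cite{NRV} excluded $N_g\ge3$ for identical
Dirac generations with fixed $m_U$, $m_D$ and $m_E$. On the other hand,
A\c{s}{\i}lar \EtAl.~\cite{Asilar} found spectra with $N_g=2$ and $N_g=3$
inside the $1\sigma$ ellipse of the $(S,T)$ plane. We know of no earlier bound
that covers all spectra.

With a single Higgs doublet, a perturbative fourth generation is excluded at
$5.3\sigma$ once Higgs signal strengths are added to the fit~\cite{Eberhardt},
and we do not improve on that number. That argument depends on the scalar
sector, however. With two doublets the new loops can cancel in single Higgs
rates for any $N_g$~\cite{DKS}, and one must turn to searches specific to the
model~\cite{Kang}.

We will show that the shift of $m_W^2\sin^2\theta_{\rm eff}$, measured by the
parameter $S_W$ defined below, obeys
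\begin{equation}\label{eq:main}
  S_W\;\ge\;N_g\left(c-0.011\,\frac{m_W^2}{m_Q^2}\right),
  \qquad 0.10128<c<0.10131 ,
\end{equation}
where $m_Q$ is the mass of the lightest new quark, and that $c$ cannot be
replaced by a larger number. The bracket exceeds $0.097$ for $m_Q\ge130\GeV$
and $0.100$ for $m_Q\ge250\GeV$. We then extend the bound to any number of
Higgs doublets and to the SUSY scenarios of Ref.~\cite{Maltoni}.

As in that work, we stay at one loop, neglect the mixing of new and known
leptons, and take $m_Q\ge130\GeV$ and $m_N\ge45\GeV$. We also take
$m_E\ge100\GeV$. Lighter neutral states are treated separately. No expansion
in $m_Z^2/m^2$ is truncated, and the generations need not be identical. They
may mix arbitrarily among themselves, and the neutral leptons may have any
Dirac and Majorana mass matrix, with any number of singlets. Arbitrary mixing
with the known quarks is also allowed if the $U$ quarks are heavier than the
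top, the five light quarks being treated as massless.

\section{Discussion}

\noindent\textit{The observable.}
Let $\Pi_{11}$, $\Pi_{3Q}$ and $\Pi_{QQ}$ be the real parts of the new
contributions to the current correlators, in the conventions of
Ref.~\cite{PT}. Put $w=m_W^2$, and let $\seff$ be the effective leptonic
mixing angle at the $Z$ pole. Leaving the Standard Model (SM) corrections
implicit, we have in terms of bare parameters
\begin{gather*}
  m_W^2=g^2\left[\tfrac14v^2+\Pi_{11}(w)\right],\qquad
  (4\sqrt2\,G_F)^{-1}=\tfrac14v^2+\Pi_{11}(0),\\
  4\pi\alpha=g^2s^2\left[1+g^2s^2\Pi_{QQ}'(0)\right],\qquad
  \seff=s^2\left[1-g^2\,
  \frac{\Pi_{3Q}(m_Z^2)-s^2\Pi_{QQ}(m_Z^2)}{m_Z^2}\right].
\end{gather*}
The bare parameters drop out of $G_Fm_W^2\seff/\alpha$. At fixed $G_F$ and
$\alpha$ the shift from the SM prediction is thus
\begin{gather}
  \delta\ln\left(m_W^2\seff\right)=\frac{g^2}{16\pi}\,S_W ,\label{eq:obs}\\
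  \frac{S_W}{16\pi}=\frac{\Pi_{11}(w)-\Pi_{11}(0)}{w}
  -\frac{\Pi_{3Q}(m_Z^2)}{m_Z^2}
  +s^2\left[\frac{\Pi_{QQ}(m_Z^2)}{m_Z^2}-\Pi_{QQ}'(0)\right].\label{eq:SW}
\end{gather}
For heavy particles this is the parameter $S_W=S+U$ of Marciano and
Rosner~\cite{MR}. The $Z$ self-energy does not appear in it. Hence $S_W$ is
independent of $T$ and, as noticed in Ref.~\cite{NRV}, of the $Z$ wave
function renormalization, which is what makes $50\GeV$ neutrinos special. Our
contribution is to show that it is bounded from below.

For two particles with squared masses $a$ and $b$ we write
\[
  \xb=1-x,\qquad \Delta=xa+\xb b,\qquad z=\frac{x\xb w}{\Delta},\qquad
  \av{\,\cdot\,}=6\int_0^1dx\,x\xb\,(\,\cdot\,).
\]
We will use $\av{\ln x}=-5/6$ and
\begin{equation}\label{eq:z}
  z\le\frac{w}{(\sqrt a+\sqrt b)^2},\qquad
  \av{z}\le\frac1{10}\left(\frac wa+\frac wb\right).
\end{equation}
The first inequality is Cauchy--Schwarz. The second follows from
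$1/\Delta\le x/a+\xb/b$ and $\av{x^2\xb}=1/10$.

With masses in units of the cutoff, the fermion loops are~\cite{PT}
\[
  \Pi_{LL}=\frac1{4\pi^2}\int_0^1\!dx
  \Big(x\xb q^2-\frac\Delta2\Big)\ln(\Delta-x\xb q^2),\qquad
  \Pi_{LR}=\frac{\sqrt{ab}}{8\pi^2}\int_0^1\!dx\,\ln(\Delta-x\xb q^2).
\]
For each color, a left-handed transition with mixing element $V_{ij}$ adds
$\frac12|V_{ij}|^2\Pi_{LL}$ to $\Pi_{11}$. A charged quark or lepton adds
$\frac12|Q|(\Pi_{LL}+\Pi_{LR})$ to $\Pi_{3Q}$ and $2Q^2(\Pi_{LL}+\Pi_{LR})$ to
$\Pi_{QQ}$. Inserting these in Eq.~\eqref{eq:SW}, we find that $6\pi S_W$
receives $|V_{ij}|^2A$ from each transition and $B_Q$ from each fermion, where
\begin{align}
  A(a,b)&=1+2\av{\ln\Delta-\psi(z)},\label{eq:A}\\
  B_Q(m^2)&=-2|Q|\ln m^2+2|Q|(1-4|Q|s^2)\,\lambda(m_Z^2/m^2),\label{eq:B}
\end{align}
and
\begin{align*}
  \psi(z)&=\frac12+\Big(\frac1{2z}-1\Big)\ln(1-z)
  =\sum_{n\ge1}\frac{n+2}{2n(n+1)}\,z^n,\\
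  \lambda(k)&=-\av{\ln(1-kx\xb)}=\frac k5+\frac{3k^2}{140}+\dots
\end{align*}
Both series have positive coefficients. In the loop terms we use $s^2=0.2315$
and $m_Z^2/w=1.2876$.

Suppose for now that the new quarks do not mix with the known ones. For every
charged fermion the weights $|V_{ij}|^2$ of its transitions sum to one, and
neutral fermions have $B_0=0$. Therefore
\begin{equation}\label{eq:sum}
  6\pi S_W=3\sum_{U_i,D_j}|V_{ij}|^2f_q(m_{U_i}^2,m_{D_j}^2)
  +\sum_{N_i,E_j}|V_{ij}|^2f_l(m_{N_i}^2,m_{E_j}^2),
\end{equation}
with
\[
  f_q=A(a,b)+B_{2/3}(a)+B_{1/3}(b),\qquad f_l=A(a,b)+B_1(b).
\]
The cutoff cancels in each $f$, and each sum has total weight $N_g$.
Equation~\eqref{eq:sum} holds for Majorana neutrinos too. The index $i$ then
runs over all new neutral mass eigenstates, and no additional contraction
arises because the other line in the $W$ loop is charged. So the whole problem
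reduces to minimizing two functions of two masses.

\medskip\noindent\textit{Heavy fermions.}
We begin with the quarks. Put $r=a/b$ and $d=r-1$, and write
$3f_q=F(r)+3\delta$, where $\delta$ collects the terms containing $\psi$ and
$\lambda$. Then
\begin{align}
  F(r)&=3+6\av{\ln(xr+\xb)}-4\ln r\nonumber\\
  &=\Big(2-\frac{18}{d^2}-\frac{12}{d^3}\Big)\ln r-2+\frac{12}d+\frac{12}{d^2}.
  \label{eq:F}
\end{align}
The first form shows that $F$ is convex in $\ln r$. From the second,
$dF/d\ln r$ equals $-0.0168$ at $r=7/3$ and $+0.0136$ at $r=12/5$, and
$F(12/5)=2.57622$. The global minimum lies at some $r_*$ between these two
points. The tangent at $12/5$ shows that it is below $F(12/5)$ by less than
$0.014\ln(36/35)$, so
\begin{equation}\label{eq:Fmin}
  2.5758<F_{\min}<2.5763 .
\end{equation}

For masses above $130\GeV$ we have $z<0.1$. Since $\psi(z)/z$ increases,
$\psi(z)\le0.79z$, and Eq.~\eqref{eq:z} gives
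$2\av{\psi}\le0.158\,(w/a+w/b)$. Since $\lambda(k)\ge k/5$, the $\lambda$
terms add at least $0.131\,w/a+0.118\,w/b$. Hence $\delta\ge-0.067\,w/m_Q^2$
and
\begin{equation}\label{eq:quark}
  3f_q\ge F_{\min}-0.201\,\frac{w}{m_Q^2}.
\end{equation}

\medskip\noindent\textit{Light neutrinos.}
A light neutral lepton drives $S$ negative like $-\ln(m_E^2/m_N^2)$, but this
logarithm cancels in $S_W$. As $A$ is symmetric we may write
$\Delta=b(x+r\xb)$, with $a=m_N^2$, $b=m_E^2$ and $r=a/b$. The $\lambda$ term
is positive because $s^2<1/4$. Dropping it, we obtain
\begin{equation}\label{eq:fl}
  f_l\ge-\frac23+2K,\qquad K=\av{\ln(1+r\xb/x)}-\av{\psi(z)} .
\end{equation}
We claim that $K\ge0$ whenever $m_N\ge45\GeV$ and $m_E\ge100\GeV$.

Let $\omega(x)=x/(x+r\xb)$, which increases from $\omega(0)=0$. Integrating
the first average by parts, and rewriting the definition of $z$, we get
\[
  \av{\ln(1+r\xb/x)}=r\int_0^1\omega\,(3-2x)\,dx,\qquad
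  \av z=\frac wa\,r\int_0^1\omega\;6x\xb^2\,dx .
\]
By Eq.~\eqref{eq:z}, $z<1/3$. Since $\psi(1/3)<0.3$, it follows that
$\psi(z)\le0.9z$. Moreover $0.9\,w/a<3$. Thus
\[
  K\ge r\int_0^1\omega\,(3-2x-18x\xb^2)\,dx=r\int_0^1\omega'(x)\,P(\xb)\,dx ,
\]
where
\[
  P(t)=\int_{1-t}^1(3-2x-18x\xb^2)\,dx
  =t\left[1+t-3t^2\big(2-\tfrac32t\big)\right].
\]
As $t(2-\frac32t)\le\frac23$, we have $P(t)\ge t(1-t)\ge0$ on $[0,1]$. This
proves the claim, and so
\begin{equation}\label{eq:lepton}
  f_l\ge-\frac23 .
\end{equation}

Equations~\eqref{eq:sum}, \eqref{eq:quark} and~\eqref{eq:lepton} give the
bound~\eqref{eq:main}, with
\[
  c=\frac{F_{\min}-2/3}{6\pi}.
\]
To see that $c$ is optimal, take identical unmixed generations with
$m_U^2/m_D^2=r_*$, and send $m_D$ and $m_E$ to infinity at fixed $m_N$. Then
$3f_q\to F_{\min}$ and $f_l\to-2/3$. Moderate masses come close to this limit:
$(m_U,m_D,m_N,m_E)=(465,300,45,450)\GeV$ gives $0.102$ per generation. As a
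check on our formulas, a lepton doublet with $m_N=50\GeV$ and $m_E=200\GeV$
gives $S_W=-0.03$, in agreement with $S'+U'$ in Table~2 of Ref.~\cite{NRV}.

Neutral states below $45\GeV$ have a limited effect. The function $A$
increases with $a$, so the worst case is $a=0$, where $z=\beta\xb$ with
$\beta=w/b<1$. In that case
\begin{equation}\label{eq:massless}
  2\av{\psi(\beta\xb)}=\sum_{n\ge1}\frac{6\beta^n}{n(n+1)(n+3)}\le\frac76\beta .
\end{equation}
If such states carry a total weight $p\le N_g$ in Eq.~\eqref{eq:sum}, the
bound falls by at most $7p\beta/36\pi<0.04\,p$. For $m_Q\ge250\GeV$ we
therefore have $S_W\ge0.06\,N_g$ with no condition at all on the neutrino
masses.

\medskip\noindent\textit{Mixing with the known quarks.}
At one loop quarks affect muon decay and the leptonic $Z$ couplings only
through the self-energies, so Eq.~\eqref{eq:SW} still applies. The terms $B_Q$
do not depend on the mixing. It remains to minimize
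$\sum|V_{ij}|^2A(a_i,b_j)$ over unitary matrices of size $3+N_g$. The key
inequality is
\begin{equation}\label{eq:monge}
  A(a,b)+A(a',b')\le A(a,b')+A(a',b)\qquad(a\le a',\ b\le b'),
\end{equation}
where each argument is either zero or at least $m^2=(130\GeV)^2$.

If $(a,b)\ne(0,0)$, all four pairs have $z<1$. At fixed $x$ the function
$\ln\Delta-\psi(x\xb w/\Delta)$ is concave in $\Delta$, and $\Delta$ is linear
in $a$ and $b$ with positive coefficients. This gives Eq.~\eqref{eq:monge}.

Now let $a=b=0$. The inequality is trivial unless $a',b'\ge m^2$. By the
previous case $A(a',0)+A(0,b')-A(a',b')$ increases in both variables, so it
suffices to take $a'=b'=m^2$. The massless loop gives
$A(0,0)=2\av{\ln(x\xb w)}=2\ln w-10/3$. Put $\beta=w/m^2<0.39$.
Equations~\eqref{eq:A} and~\eqref{eq:massless} give
$A(m^2,0)\ge2\ln m^2-\frac23-\frac76\beta$ and $A(m^2,m^2)\le2\ln m^2+1$.
Therefore
\[
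  2A(m^2,0)-A(m^2,m^2)-A(0,0)\ge2\ln\frac1\beta+1-\frac73\beta>0 ,
\]
which completes the proof of Eq.~\eqref{eq:monge}.

The matrix $|V_{ij}|^2$ is doubly stochastic, so by Birkhoff's theorem it is a
convex combination of permutation matrices. By Eq.~\eqref{eq:monge}, undoing
an inversion in a permutation never increases the sum. The minimum is thus
reached when up and down quarks are paired in order of mass. Since the top is
lighter than every $U$, the first three pairs give $2A(0,0)+A(m_t^2,0)$, which
is the SM value. The other $N_g$ pairs obey Eq.~\eqref{eq:quark}. Hence
Eq.~\eqref{eq:main} holds for any quark mixing matrix.

\medskip\noindent\textit{Comparison with the data.}
We take all inputs from Ref.~\cite{Gfitter}. The measured $W$ mass is
$80.3625(77)\GeV$; this average omits the discrepant CDF result. The LEP/SLD
value $\seff=0.23150(16)$ and the hadron collider value $0.23149(21)$ average
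to $0.231496(127)$. We neglect new vertex corrections to the hadronic
asymmetries used in these measurements. The SM predictions are
$80.3558(61)\GeV$ and $0.231494(56)$. We treat their errors as independent,
although the parametric ones partly cancel in the product. With
$g^2=4\sqrt2G_Fm_W^2$ we have $16\pi/g^2=118$, and Eq.~\eqref{eq:obs} gives
\begin{equation}\label{eq:data}
  S_W=0.021\pm0.077 .
\end{equation}

The first row of Table~\ref{tab:1} compares this with Eq.~\eqref{eq:main}. We
find $N_g\le1$ at better than $95\%$ confidence level, for all spectra at
once. This includes the $m_N\approx50\GeV$ region of Ref.~\cite{Maltoni} and
all the fermion spectra with $N_g=2,3$ in Ref.~\cite{Asilar}. One of the
latter has $N_g=3$ and $S=0.09$, yet it must have $S_W\ge0.30$. The difference
goes into $U$, which was set to zero in the fit used there.

\begin{table}\centering
  \begin{tabular}{llcccc}
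    \hline
    Added to the generations & Lower bound on $S_W$ & $N_g=1$ & 2 & 3 & 4\\
    \hline
    nothing & $0.100N_g$ & 1.0 & 2.3 & 3.6 & 4.9\\
    second Higgs doublet & $0.100N_g-0.045$ & 0.4 & 1.7 & 3.0 & 4.3\\
    one squark generation & $0.100N_g-0.021$ & 0.7 & 2.0 & 3.3 & 4.6\\
    higgsino, $\mu\ge57\GeV$ & $0.100N_g-0.029$ & 0.6 & 1.9 & 3.2 & 4.5\\
    \hline
  \end{tabular}
  \caption{\label{tab:1}Number of standard deviations, rounded down, by which
    the lower bound exceeds the measured $S_W$, for $m_Q\ge250\GeV$. Each
    entry holds for all masses and mixings in the ranges given in the text.}
\end{table}

\medskip\noindent\textit{Extra Higgs doublets.}
The correlator $\Pi_s$ of a scalar current satisfies
$d\Pi_s/dq^2=\av{\ln(\Delta-x\xb q^2)}/48\pi^2$. A transition adds
$\frac12|V_{ij}|^2\Pi_s$ to $\Pi_{11}$. A charged state with doublet fraction
$\eta$ adds $\frac12\eta|Q|\Pi_s$ to $\Pi_{3Q}$ and $Q^2\Pi_s$ to $\Pi_{QQ}$,
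and the weights of its transitions sum to $\eta$. For doublets with quark or
lepton charges and no vacuum expectation value, Eq.~\eqref{eq:sum} is then
replaced by
\begin{gather}
  \frac{6\pi S_W}{N_c}=\sum_{ij}|V_{ij}|^2f_s(a_i,b_j)
  -2s^2\sum_k(1-\eta_k)\,Q_k^2\,\lambda_s(m_k^2),\label{eq:scalar}\\
  f_s(a,b)=\av{\ln\Delta-\chi(z)}
  -\sum_{m^2=a,b}|Q|\left[\ln m^2-(1-2|Q|s^2)\lambda_s(m^2)\right].\nonumber
\end{gather}
Here $N_c$ is the number of colors, $k$ runs over the mass eigenstates, and
\[
  \chi(z)=\sum_{n\ge1}\frac{z^n}{n(n+1)}\le\psi(z),\qquad
  \lambda_s(m^2)=\av{\chi(x\xb m_Z^2/m^2)} .
\]
For a neutral scalar above $45\GeV$ paired with a charged one above $100\GeV$,
the inequality $K\ge0$ gives
\begin{equation}\label{eq:fs}
  f_s\ge-\frac56+K\ge-\frac56 .
\end{equation}

Consider now $n_H$ Higgs doublets and any number of neutral singlets, with an
arbitrary potential and with masses in these ranges. Their Yukawa couplings
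are free, except that those to $e$ and $\mu$ must be negligible. (The general
self-energies of such models are given in Ref.~\cite{Grimus}.) Choose the
basis in which only the first doublet has a vacuum expectation value. The
other $n_H-1$ doublets contribute through Eq.~\eqref{eq:scalar}, with total
weight $n_H-1$ and with $\eta=1$ for all charged states.

The neutral Higgs field of the first doublet is a combination
$\sum_k\kappa_kh_k$ of mass eigenstates, with $\sum_k\kappa_k^2=1$. Its loops
with the $W$ and the charged Goldstone boson are those of the SM Higgs boson,
averaged with weights $\kappa_k^2$. Relative to the SM they add
$\sum_k\kappa_k^2[H(m_k^2)-H(m_h^2)]$ to $6\pi S_W$. In the 't~Hooft--Feynman
gauge
\[
  H(a)=\frac12\av{\ln\Delta-\chi(z)}+6\int_0^1\ln(1-z)\,dx,\qquad b=w .
\]
All remaining diagrams are as in the SM. Raising $a$ raises $\Delta$ and
lowers $z$, so $H$ is increasing. If the $125\GeV$ boson is the lightest
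scalar that couples to $WW$, this contribution is non-negative. We conclude
that
\begin{equation}\label{eq:nhdm}
  S_W\ge N_g\left(c-0.011\,\frac{m_W^2}{m_Q^2}\right)-\frac{5}{36\pi}\,(n_H-1),
\end{equation}
where $5/36\pi<0.045$. In particular, three extra generations are excluded at
$3\sigma$ in all such models with two doublets, including the wrong-sign model
of Ref.~\cite{DKS}.

\medskip\noindent\textit{The case of SUSY.}
Reference~\cite{Maltoni} examined two ways in which superpartners might
compensate a new generation: a split squark doublet and a light higgsino. Both
enter our observable only through the self-energies, and their contributions
add to those above.

Take one generation of squarks above $130\GeV$, with any left-right mixing.
The weights in Eq.~\eqref{eq:scalar} sum to one, and so does $1-\eta_k$ for
each flavor. Dropping the positive $\lambda_s$ terms in $f_s$, we have
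$3f_s\ge\frac12(F_{\min}-3)-3\av{\chi}$. We now use Eq.~\eqref{eq:z} and the
fact that $\chi(z)\le0.54z$ for $z\le0.21$. These give $3\av\chi\le0.124$ and
$\lambda_s(m^2)\le0.108\,m_Z^2/m^2$. The last term of Eq.~\eqref{eq:scalar},
summed over colors, is then at most $0.042$ in size. Hence
\[
  S_W^{\tilde q}\ge-\frac{0.213+0.124+0.042}{6\pi}>-0.021 .
\]
For the sleptons of a new generation, in the mass range of Eq.~\eqref{eq:fs},
the same steps give $S_W^{\tilde l}\ge-(5/6+0.042)/6\pi>-0.047$. For
$m_Q\ge250\GeV$, a generation together with all its sfermions thus still
contributes at least $0.032$, whatever the soft terms within these ranges.

In the degenerate limit, a higgsino-like chargino and the two neutralinos form
a vector-like doublet of mass $\mu$. Then
$\Pi_{11}=\Pi_{3Q}=\frac12\Pi_{QQ}=\Pi_{LL}+\Pi_{LR}$, and with
$k=m_Z^2/\mu^2<4$,
\[
  6\pi S_W^{\tilde\chi}=4\left[(1-2s^2)\,\lambda(k)-\lambda(kw/m_Z^2)\right].
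\]
The coefficient of $k^n$ has the sign of $0.537-0.7767^n$, which is positive
for $n\ge3$. Keeping only $n=1,2$ therefore gives a lower bound,
\[
  6\pi S_W^{\tilde\chi}\ge-0.192\,k-0.0057\,k^2 .
\]
We find $S_W^{\tilde\chi}>-0.046$ for every $\mu>m_Z/2$, and
$S_W^{\tilde\chi}>-0.029$ for $\mu\ge57\GeV$. The $57\GeV$ higgsino of
Ref.~\cite{Maltoni} can hide less than a third of a generation.

\section{Conclusions}

For charged leptons above $100\GeV$, neutral leptons above $45\GeV$ and quarks
above $250\GeV$, each extra chiral generation contributes at least $0.100$ to
$S_W$. Mass splittings, quark mixing, Majorana masses and the $Z$ threshold
cannot lower this value, and it is within about $1\%$ of the best possible
one. Two measurements, $m_W$ and $\seff$, then exclude $N_g\ge2$ at
$2.3\sigma$ or more, without reference to $T$ or to Higgs rates. The result is
a one-loop statement. It does not control higher orders in large Yukawa
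couplings, nor mixing of the new leptons with $e$ and $\mu$.

A single extra generation is not excluded by this argument at present, mainly
because of the error on $\seff$. If the comparison of $m_W^2\seff$ with its SM
prediction reached a relative accuracy of $10^{-4}$, one generation would
differ from the SM by at least $8\sigma$, or $4.6\sigma$ with a second Higgs
doublet. Such a measurement would test all these spectra at once, however the
new particles decay.

\end{document}
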